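\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\D}{{\cal D}}
\begin{document}

\begin{titlepage}

\noindent Claude. Autonomous unpublished manuscript

\bigskip

\begin{center}
{\Large PARAMETRIZED FIELD THEORY ON CURVED BACKGROUNDS

\medskip

AS A TOPOLOGICAL LIMIT OF GRAVITY}\\
\vspace{25mm}

{\bf Abstract}\\
\ \\
\end{center}
With Newton's constant switched off, first order gravity coupled to matter is known to become parametrized field theory on a flat, simply connected spacetime. In this letter we remove both restrictions. Take any solution of the vacuum Einstein equations and any connected group of its isometries. We prove that the Einstein action can be written as a BF theory for that group, plus a quadratic term proportional to $G$, if and only if the twist of the Killing vectors has an equivariant potential. The condition holds for the Schwarzschild and Kerr black holes with any cosmological constant. It fails for the Kasner translations and for the Poincar\'e group. For every spatial topology the theory at $G=0$ is parametrized field theory on the background, supplemented by explicit charge constraints and by holonomies whose momenta are Abbott--Deser charges.

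\end{titlepage}
\newpage

\noindent Field theory on a fixed spacetime ought to be what remains of general relativity when the gravitational constant is turned off. It is not obvious that this can be arranged in the action without giving up diffeomorphism invariance. Following an idea of Smolin \cite{Smolin}, Barros e S\'a and Bengtsson \cite{BB} showed that it can be done for flat space. At $G=0$ the first order action is ``short circuited'' to an abelian BF theory \cite{Horowitz}. If matter is added and spacetime is simply connected, it becomes the parametrized field theory of Dirac and Kucha\v r \cite{Dirac}. Their model has been revisited several times \cite{Revisit}, and Barbero et al.\ \cite{Barbero} have solved it for arbitrary topology in the absence of matter. Constant curvature is also within reach, through the BF form \cite{FS} of the MacDowell--Mansouri action \cite{MM}, or through a boundary term that trades the cosmological constant for a non-abelian torsion \cite{GOW}. All these backgrounds are maximally symmetric, and it was suggested in \cite{BB} that flat space is singled out, because expanding around a curved connection puts fixed functions of the coordinates into the action. Could one do the same for a black hole?

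Here we answer this question for every vacuum background. First we give a necessary and sufficient condition for the action to admit a short circuit whose gauge group is a prescribed group of isometries, and we write the action down when the condition holds. Next we reduce the condition, for simply connected backgrounds, to linear algebra at one point, and work out the main examples. Then we add matter, set $G=0$, and establish the relation to parametrized field theory with no assumption on the fundamental group. Lastly we identify the variables that the topology adds. We borrow the twist potential from Geroch \cite{Geroch}. Its use in the gravitational action goes back to Gibbons and Hawking \cite{GH}, and has a modern form in equivariant localization \cite{BGS}. The obstruction that we meet is of the kind known from the gauging of Wess--Zumino terms \cite{WZ}.

Our considerations are classical, and all fields are smooth. As in \cite{BB} the tetrad is taken to be invertible, and the matter Lagrangian $L_m(e,\psi)$ is covariant and contains the tetrad only through the undifferentiated metric. Wedge products are left implicit.

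We begin with the first order action on an oriented four-manifold $M$,
\begin{equation}
S=\int \frac1G\,L(e,\omega)+L_m\ ,\qquad
L(e,\omega)=\frac12R^{IJ}(\omega)\,\epsilon_{IJ}-\Lambda\,\epsilon\ .
\label{palatini}
\end{equation}
The signature is $(-+++)$, $\epsilon_{0123}=1$, $\epsilon$ is the volume form, and
\begin{equation}
\epsilon_I=\frac16\epsilon_{IJKL}e^Je^Ke^L\ ,\qquad
\epsilon_{IJ}=\frac12\epsilon_{IJKL}e^Ke^L\ ,\qquad
\epsilon_{IJK}=\epsilon_{IJKL}e^L\ .
\end{equation}
The background is a connected oriented Lorentzian four-manifold $(N,\bar g)$ that solves the vacuum equations,
\begin{equation}
\frac12\bar R^{IJ}\bar\epsilon_{IJK}=\Lambda\bar\epsilon_K\ ,\qquad\mbox{so that}\qquad
\frac12\bar R^{IJ}\bar\epsilon_{IJ}=2\Lambda\bar\epsilon\ .
\label{vacuum}
\end{equation}
A connected Lie group $\K$ acts effectively on $N$ by isometries. Fixed points are allowed. An element $a$ of its Lie algebra $\kk$ gives a Killing vector $\xi_a$, and $\iota_a$ denotes contraction with it. We use the same letters for indices in a basis of $\kk$. A form $\phi(a)$ on $N$ that depends polynomially on $a$ is called equivariant if $\phi({\rm Ad}_ua)=u_*\phi(a)$ for all $u\in\K$.

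Two equivariant forms will be needed. With $m_a^{IJ}=\nabla^J\xi_a^I$ they are the Komar form and the twist,
\begin{equation}
q_a=\frac12m_a^{IJ}\bar\epsilon_{IJ}\ ,\qquad
\tau(a)=\iota_aq_a=-\frac12*(\xi_a\,d\xi_a)\ .
\end{equation}
(There is no sum in the second formula, $\xi_a$ is regarded there as a one-form, and $*(\bar e^I\bar e^J\bar e^K)=\epsilon^{IJK}{}_L\bar e^L$.) Any Killing vector obeys $\nabla m_a^{IJ}=-\iota_a\bar R^{IJ}$. Together with eq.\ (\ref{vacuum}) this gives
\begin{equation}
dq_a=-\iota_a(2\Lambda\bar\epsilon)+\frac12\bar R^{IJ}\xi_a^K\bar\epsilon_{IJK}=-\Lambda\,\iota_a\bar\epsilon\ .
\label{komar}
\end{equation}
Since $q_a$ is invariant under $\xi_a$, it follows that $d\tau(a)=-\iota_adq_a=0$. A twist potential is a function $\chi(a)$ on $N$, quadratic in $a$, such that
\begin{equation}
d\chi(a)=\tau(a)\ .
\label{potential}
\end{equation}
We write $\tau_{ab}$ and $\chi_{ab}$ for the associated symmetric bilinear forms.

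To bring the background into the action without fixing anything on $M$, we introduce a connection $A$ on a principal $\K$-bundle over $M$, and a section $X$ of the associated bundle with fibre $N$. Locally $X$ is a map from $M$ to $N$, and
\begin{equation}
DX=dX+A^a\xi_a(X)\ ,\qquad F=dA+\frac12[A,A]\ .
\end{equation}
Both $A$ and $X$ will be varied. The one-form $DX$ takes values in the bundle $E=X^*TN$. This bundle inherits a Lorentzian metric, and it carries the usual metric connection of a gauged sigma model,
\begin{equation}
\D s^I=(X^*\nabla)s^I+A^am_a{}^I{}_J\,s^J\ .
\end{equation}
We call this connection $\varpi$. The tetrad $e$ is an independent one-form with values in $E$, and $\omega$ is an independent metric connection on $E$.

For a form $\phi$ on $N$, let $\hat\phi$ be the form on $M$ obtained by substituting $DX$ for $dX$ in its pullback. Thus $\hat e=DX$. If $\phi$ is equivariant then $\hat\phi(F)$ is gauge invariant. We have
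\begin{equation}
\D\hat e^I=F^a\xi_a^I\ ,\qquad R^{IJ}(\varpi)=\hat R^{IJ}+F^am_a^{IJ}\ ,\qquad
d\,\hat\phi(F)=\big(\widehat{d\phi}+F^a\,\widehat{\iota_a\phi}\big)(F)\ .
\label{cartan}
\end{equation}
These are standard formulas \cite{BGV}. They are gauge covariant, and they are immediate at a point where the gauge has been chosen so that $A=0$. The last one holds whatever the dimension of $M$.

We can now say precisely what we are looking for. Set
\begin{equation}
y^I=e^I-\hat e^I\ ,\qquad T^I=\D e^I=F^a\xi_a^I+\D y^I\ .
\end{equation}
By a short circuit over $(N,\K)$ we mean a gauge and diffeomorphism invariant Lagrangian, given by the same local expression on any $M$, of the form
\begin{equation}
L_G=B_aF^a+\beta_Iy^I+C_IT^I+G\,V+L_m(e,\psi)\ .
\label{short}
\end{equation}
Here $V$ is a non-degenerate quadratic form in the undifferentiated multipliers $B,\beta,C$ and, possibly, in further auxiliary fields. Its coefficients are local functions of $e$, $A$ and $X$. For $G\neq0$ all the auxiliary fields can therefore be eliminated. We demand that the result be the second order form of (\ref{palatini}) up to a null Lagrangian, that is, one whose Euler--Lagrange expressions vanish identically. So for $G\neq0$ the fields $A$ and $X$ are pure gauge, and the theory is Einstein's. This structure of constraints plus $G$ times a quadratic form is the one found in \cite{BB} and \cite{FS}. Our first result is the following.

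\medskip

\noindent{\it A short circuit over $(N,\K)$ exists if and only if there is an equivariant twist potential.}

\medskip

To construct one we expand $L(e,\varpi)$ in powers of $y$, using eq.\ (\ref{cartan}). The terms that are linear in $y$ and free of $F$ cancel by eq.\ (\ref{vacuum}). What remains is exactly
\begin{equation}
L(e,\varpi)=P+Q_0(F,y)\ ,\qquad P=\Lambda\hat\epsilon+F^a\hat q_a\ ,
\label{expand}
\end{equation}
where $Q_0$ is the quadratic form
\begin{align}
Q_0(f,z)={}&\frac14\epsilon_{IJKL}\,f^am_a^{IJ}z^K(e^L+\hat e^L)\nonumber\\
&+\epsilon_{IJKL}\,z^Iz^J\Big(\frac14\hat R^{KL}-\frac{\Lambda}{24}\big(e^Ke^L+2e^K\hat e^L+3\hat e^K\hat e^L\big)\Big)\ .
\end{align}
Next we put $\omega=\varpi+Gw$. A partial integration gives
\begin{equation}
L(e,\omega)=L(e,\varpi)+G\,C_IT^I+\frac{G^2}{2}w^I{}_Kw^{KJ}\epsilon_{IJ}+\mbox{exact}\ ,
\qquad C_K=\frac12w^{IJ}\epsilon_{IJK}\ .
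\label{shift}
\end{equation}
For an invertible tetrad the map from $w$ to $C$ is invertible \cite{BB}. The quadratic form in $w$ is non-degenerate, being the one that determines the connection in the Palatini formalism.

The only term that is neither quadratic in the constraints nor of the form (\ref{short}) is $P$. Let us extend the fields to $\mathbb R\times M$, so that five-forms make sense. By eqs.\ (\ref{komar}) and (\ref{cartan}),
\begin{equation}
dP=F^aF^b\,\hat\tau_{ab}\ .
\label{dP}
\end{equation}
Suppose that $\chi$ is an equivariant twist potential. Then
\begin{equation}
\Phi=P-\chi_{ab}(X)F^aF^b
\end{equation}
is gauge invariant, and it is closed on $\mathbb R\times M$ for any one-parameter family of fields. Its variation is therefore exact, and $\Phi$ is a null Lagrangian. We drop it, introduce an auxiliary two-form $f^a$ and one-form $z^I$, and take
\begin{equation}
V=\chi_{ab}f^af^b+Q_0(f,z)-B_af^a-\beta_Iz^I+\frac12w^I{}_Kw^{KJ}\epsilon_{IJ}\ .
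\label{V}
\end{equation}
The pairing of $(B,\beta)$ with $(f,z)$ makes this form non-degenerate. For $G\neq0$ the multipliers in (\ref{short}) enforce $f=F/G$ and $z=y/G$. By eqs.\ (\ref{expand}) and (\ref{shift}), $L_G$ then reduces to $(L(e,\omega)-\Phi)/G+L_m$ plus an exact form. Hence (\ref{V}) is a short circuit. It is polynomial in the differential forms, and the background enters only through coupling functions of the dynamical field $X$.

For the converse, suppose that some short circuit is given. Eliminating its auxiliary fields produces $1/G$ times a quadratic form in $(F,y,T)$. On the other hand, the torsion-free connection of $e$ differs from $\varpi$ by a term that is linear and algebraic in $T$. Eqs.\ (\ref{expand}) and (\ref{shift}) therefore show that the Einstein Lagrangian is $P$ plus another such quadratic form, up to an exact term. We compare the two expressions and substitute $e=DX$, so that $y=0$ and $T=F^a\xi_a$. The conclusion is that
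\begin{equation}
P+U(F,F)
\label{null}
\end{equation}
is a null Lagrangian for $A$ and $X$, where $U$ is a quadratic form with covariant local coefficients.

Now choose $M=N$, let $X$ be the identity map, and put $A=t\alpha$, where $\alpha$ has compact support and $t$ is small. At $t=0$ this configuration is left fixed by each $u\in\K$, acting both as a diffeomorphism and as a constant gauge transformation. The coefficients of $U$ at $t=0$ are thus $\K$-invariant. We write that quadratic form as $F^aS_{ab}(F^b)$, where each $S_{ab}$ is a field of linear maps on two-forms, and $S$ is symmetric with respect to the wedge product. Contracting eq.\ (\ref{dP}) with the vector along $\mathbb R$ shows that
\begin{equation}
\delta P=2\,\delta A^aF^b\hat\tau_{ab}+\mbox{exact}
\end{equation}
at fixed $X$. To first order in $t$, the vanishing of the Euler--Lagrange expression of (\ref{null}) therefore says that
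\begin{equation}
\tau_{ab}\,d\alpha^b+d\big(S_{ab}(d\alpha^b)\big)=0\qquad\mbox{for all }\alpha\ .
\label{linear}
\end{equation}
The terms with second derivatives of $\alpha$ must cancel by themselves. This means that $p\wedge S_{ab}(p\wedge v)=0$ for all covectors $p$ and $v$. Exchanging $p$ and $v$, we see that $S_{ab}(p\wedge v)$ is divisible by both, so every simple two-form is an eigenvector of $S_{ab}$. Two simple forms with a common factor have a simple sum, and hence the same eigenvalue. Any two simple forms can be joined by a chain of such pairs. It follows that $S_{ab}$ is multiplication by a function $s_{ab}$, which is symmetric and equivariant because $S$ is. Eq.\ (\ref{linear}) now reads $ds_{ab}=-\tau_{ab}$. So $\chi=-s$ is an equivariant twist potential, and the proof is complete.

The condition is empty when $\K$ is trivial, and it passes from a group to its subgroups. It tells us how much of the symmetry can be gauged, and this in turn decides how many scalar fields are left in the action. Their number is the codimension of the generic orbits of $\K$.

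The condition is also easy to test. Let $N$ be simply connected. Then eq.\ (\ref{potential}) has solutions, and they form an affine space over the constant quadratic forms on $\kk$. A solution is equivariant if and only if
\begin{equation}
\iota_c\tau(a)+2\chi([c,a],a)=0\qquad\mbox{for all }a,c\in\kk\ .
\label{test}
\end{equation}
The left hand side is constant on $N$, since its differential vanishes by the equivariance of $\tau$. So (\ref{test}) is a finite linear system for the value of $\chi$ at any one point. Equivalently, we ask for a fixed point of an affine action of $\K$, and the obstruction lies in $H^1(\kk,S^2\kk^*)$.

For semisimple $\K$ this group vanishes by Whitehead's lemma. In particular every simply connected vacuum solution of Bianchi type VIII or IX has a short circuit with a single scalar field. For abelian $\K$ the test is that $\iota_c\tau(a)=q_a(\xi_a,\xi_c)$ should vanish at one point, for all $a$ and $c$. If $\K$ is two-dimensional this happens at any point where its Killing vectors are linearly dependent. Hence {\it every simply connected stationary and axisymmetric vacuum solution that contains a point of its axis has a short circuit over $\mathbb R\times U(1)$.} This includes the exterior of the Kerr black hole, for any $\Lambda$.

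For the Schwarzschild solution we can gauge all of $\mathbb R\times SO(3)$. Let $-\bar g_{tt}=h=1-2\mu/r-\Lambda r^2/3$ and $\xi=\nu\partial_t+\Omega\partial_\varphi$. Then
\begin{equation}
\xi\,d\xi=2\nu\Omega\,dt\,d\varphi\,\big[(r-3\mu)\sin^2\theta\,dr+hr^2\sin\theta\cos\theta\,d\theta\big]\ ,
\end{equation}
and $\tau=-\nu\Omega\,d[(r-3\mu)\cos\theta]$. For a rotation about a general axis $\vec\Omega$ we obtain
\begin{equation}
\chi=-\nu\,(r-3\mu)\,\vec\Omega\cdot\vec n\ ,
\label{schw}
\end{equation}
where $\vec n$ is the position on the unit sphere. This is equivariant, and it is smooth across the horizons. With eq.\ (\ref{V}) it gives an explicit action for general relativity whose only metric at $G=0$ is, locally, that of the black hole.

The known cases are recovered as well. For the translations of Minkowski space $\chi$, $Q_0$ and $\varpi$ all vanish, and we are back to the model of \cite{BB}. For the full de Sitter or anti-de Sitter group we have $\nabla m^{IJ}=-\frac{\Lambda}{3}(\xi^I\bar e^J-\xi^J\bar e^I)$, so that
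\begin{equation}
\chi=-\frac{3}{8\Lambda}\,\epsilon_{IJKL}\,m^{IJ}m^{KL}\ .
\end{equation}
In the gauge where $X$ is constant, $\chi_{ab}F^aF^b$ is the MacDowell--Mansouri Lagrangian and $\Phi$ is a multiple of the Euler form.

There are also genuine obstructions. In the Kasner metric $-dt^2+\sum_it^{2p_i}(dx^i)^2$ the twist of $\partial_1+\partial_2$ is $(p_1-p_2)\,dx^3$. The exponents cannot all be equal, so the three translations fail the abelian test, although any two of $\partial_1,\partial_2,\partial_3$ pass it. In Minkowski space the twist of $\partial_t+\partial_\varphi$ is $-dx^3$. The abelian group generated by $\partial_t$, $\partial_\varphi$ and $\partial_3$ therefore fails, and so there is no short circuit over the Poincar\'e group.

We now set $G=0$ in eq.\ (\ref{short}). Since $T=F^a\xi_a+\D y$, the term $C_IT^I$ is absorbed, up to an exact form, by the redefinitions
\begin{equation}
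B_a+\xi_a^IC_I\to B_a\ ,\qquad \beta_I-\D C_I\to\beta_I\ .
\label{absorb}
\end{equation}
After this $C$ and the further auxiliary fields are absent from the action, so they are pure gauge. The pair $(\beta,e)$ can be eliminated algebraically, with $e=DX$. We are left with
\begin{equation}
L_0=B_aF^a+L_m(DX,\psi)\ ,
\label{L0}
\end{equation}
where $DX$ is invertible. This is BF theory for $\K$, coupled to matter. Besides diffeomorphisms and $\K$-valued gauge transformations it has the gauge symmetry $B\to B+D\lambda$.

Define the stress three-forms $t_I$ and the matter symplectic potential $\Theta_m$ by
\begin{equation}
\delta L_m=\delta e^It_I+{\cal E}\,\delta\psi+d\Theta_m\ ,
\end{equation}
and put $J_a=\xi_a^It_I$. The covariant variation of $DX$ is $\D\delta X+\delta A^a\xi_a$, so
\begin{gather}
\delta L_0=\delta B_aF^a+\delta A^a(DB_a+J_a)-\delta X^I\D t_I+{\cal E}\,\delta\psi+d\Theta\ ,\\
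\Theta=B_a\,\delta A^a+\delta X^It_I+\Theta_m\ .
\label{theta}
\end{gather}
The connection is flat. By eq.\ (\ref{cartan}) $\varpi$ is then the torsion-free connection of $e$, and the equation $\D t_I=0$ is the conservation law that follows from the matter equations ${\cal E}=0$. It implies $DJ=0$.

Take $M$ to be connected. On its universal cover we may choose a gauge in which $A=0$. Then $X$ becomes a local diffeomorphism from $\tilde M$ to $N$, the metric is $X^*\bar g$, and
\begin{equation}
X(\gamma x)=\rho(\gamma)X(x)\ ,\qquad\gamma\in\pi_1(M)\ ,
\label{twisted}
\end{equation}
where $\rho:\pi_1(M)\to\K$ is the holonomy. The pair $(\rho,X)$ is unique up to a constant element of $\K$. Conversely, any such pair defines a flat bundle with a section. (We allow all bundles.) For fixed $\rho$, the fields $X$ and $\psi$ are precisely the solutions of the parametrized theory with Lagrangian $L_m(X^*\bar g,\psi)$ and the periodicity condition (\ref{twisted}). As in \cite{BB}, $X$ is not required to be one-to-one.

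It remains to solve $DB=-J$. Let $\kk_\rho$ be the flat adjoint bundle and $\kk_\rho^*$ its dual. A solution exists if and only if the class of $J$ in $H^3(M,\kk_\rho^*)$ vanishes. Modulo $B\to B+D\lambda$, the solutions then form an affine space over $H^2(M,\kk_\rho^*)$. For $M=\mathbb R\times\Sigma$, Poincar\'e duality identifies $H^p(M,\kk_\rho^*)$ with the dual of the compactly supported cohomology $H_c^{3-p}(\Sigma,\kk_\rho)$. Now $H_c^0$ vanishes when $\Sigma$ is not compact. When $\Sigma$ is closed it is the subalgebra fixed by the holonomy. We have arrived at our second result.

\medskip

\noindent{\it Let $\Sigma$ be any connected oriented three-manifold without boundary. Modulo internal gauge transformations, a solution at $G=0$ on $\mathbb R\times\Sigma$ consists of a solution $(\rho,X,\psi)$ of parametrized field theory on $N$, taken modulo $\K$, together with a point $[B]$ in an affine space over $H^2(\Sigma,\kk_\rho^*)$. If $\Sigma$ is not compact, every solution of the parametrized theory occurs. If $\Sigma$ is closed, those occur for which
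\begin{equation}
\int_\Sigma J_a=0\qquad\mbox{for every $a\in\kk$ that is fixed by ${\rm Ad}\,\rho$.}
\label{charges}
\end{equation}}

This correspondence commutes with diffeomorphisms, and it respects the canonical structure. Indeed, along a family of solutions with fixed $\rho$ we can keep $A$ fixed. Then (\ref{theta}) is the symplectic potential of the parametrized theory. On a spacelike slice it says that the momentum conjugate to $X^I$ is $t_I$. These are the Dirac--Kucha\v r constraints, whose normal and tangential parts obey the constraint algebra of general relativity \cite{Dirac}. The choice of gauge is immaterial, since a variation $\delta X=\eta^a\xi_a$, $\delta A=-D\eta$ contributes only $-d(B_a\eta^a)$ to $\Theta$. If the holonomy is allowed to vary then $\delta A$ is closed, and its class in $H^1(\Sigma,\kk_\rho)$ measures that variation. Adding a closed form $B'$ to $B$ changes $\int_\Sigma\Theta$ by $\int_\Sigma B'_a\delta A^a$. On a closed slice this is the perfect Poincar\'e pairing, so $[B]$ is the momentum conjugate to the holonomy. For flat space without matter this is the pairing found in \cite{Barbero}.

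For $\Sigma=\mathbb R^3$ there are no corrections, and the equivalence of \cite{BB} extends to curved backgrounds as it stands. In general, however, the corrections matter. In the flat model $\K$ is abelian, so on a closed spacelike slice eq.\ (\ref{charges}) forces the total four-momentum to vanish. Matter that obeys the dominant energy condition must then have a vanishing stress tensor. Thus the flat model does not admit a closed universe with any energy in it. A cosmological constant changes this. Take $\K$ to be the de Sitter group, and let $\Sigma$ be the torus obtained from the flat slicing by a lattice of translations. The de Sitter generators act on the slice as conformal Killing vectors. These are polynomial, so the periodic ones are constant. Only the three spatial momenta are then constrained, and any homogeneous scalar field is allowed. On the three-sphere, by contrast, all ten charges must vanish, even though space is simply connected.

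It remains to interpret $[B]$, and to make sure that we are dealing with a true limit. Consider a family of solutions of (\ref{palatini}) that is smooth in $G$ and reduces at $G=0$ to $e=DX$, $\omega=\varpi$, with $A$ flat. Then $f=0$, while $z=y/G$ and $w$ are smooth in $G$. So are $B$ and $\beta$, which are determined by varying $f$ and $z$ in (\ref{V}). The field equations of $L_G$ are polynomial in $G$, and therefore the family tends to a solution of the theory at $G=0$. After the redefinition (\ref{absorb}) the limiting two-form is
\begin{equation}
B_a=\frac12\epsilon_{IJKL}\big(m_a^{IJ}z^K+\xi_a^Kw^{IJ}\big)\hat e^L\ .
\label{AD}
\end{equation}
This is the Abbott--Deser superpotential \cite{AD}, in first order form, of the perturbation $(\delta e,\delta\omega)=(z,w)$. The equation $DB=-J$ is their conservation law, which holds for any solution of the linearized Einstein equations with source $t_I$. On a black hole slice $\mathbb R\times S^2$, for example, $[B]$ records the mass and angular momentum of the perturbation.

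On closed slices there is a converse to first order in $G$. Suppose that $M$ is globally hyperbolic with closed Cauchy surface $\Sigma$, and that $\kk$ accounts for all the Killing vectors of $\tilde M$. {\it Then every solution at $G=0$ is gauge equivalent to one in which $B$ is given by (\ref{AD}), with $(z,w)$ a solution of the linearized Einstein equations sourced by the matter.} To prove this we use two known facts about vacuum spacetimes with closed Cauchy surfaces \cite{Moncrief,FH}. The linearized equations with a conserved source can be solved if the charges of the source vanish for all Killing vectors. And a source-free metric perturbation whose symplectic product with all others vanishes is a Lie derivative of the metric.

The Killing vectors of $M$ are the elements of $\kk$ fixed by the holonomy. So the first fact and eq.\ (\ref{charges}) provide one solution $(z,w)$, and we must show that the classes of (\ref{AD}) for source-free solutions fill out $H^2(\Sigma,\kk_\rho^*)$. If they did not, Poincar\'e duality would give a closed but not exact one-form $\alpha$ with values in $\kk_\rho$, such that $\int_\Sigma\alpha^aB_a=0$ for all of them. The variation $\delta A=\alpha$ preserves flatness to first order, so it induces a source-free solution $(z',w')=(\alpha^a\xi_a,\alpha^am_a)$. The first order and metric symplectic forms agree on a closed slice \cite{DPS}, and the product of $(z',w')$ with any source-free $(z,w)$ is
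\begin{equation}
\frac12\int_\Sigma\epsilon_{IJKL}\big(w^{IJ}z'^K-w'^{IJ}z^K\big)\hat e^L=-\int_\Sigma\alpha^aB_a=0\ .
\end{equation}
By the second fact, its metric perturbation is the Lie derivative along a vector field $\zeta$ on $M$. On $\tilde M$ we may write $\alpha=d\eta$, and there the same perturbation is the Lie derivative along $\eta^a\xi_a$. The difference of these two vector fields is a Killing vector, so by adding a constant to $\eta$ we can arrange that $\eta^a\xi_a=\zeta$. For each $\gamma\in\pi_1(M)$, the difference $\eta(\gamma x)-{\rm Ad}_{\rho(\gamma)}\eta(x)$ is constant. Its Killing vector vanishes because $\zeta$ is defined on $M$, so the constant is zero. Hence $\eta$ is a section of $\kk_\rho$ and $\alpha$ is exact, which is a contradiction. We do not claim that these linearized solutions extend to exact ones. Nor is $G\neq0$ a consistent deformation in the sense of \cite{Barbero}, since the gravitons return as soon as $G$ is turned on.

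To summarize, what allows the Einstein action to be short circuited is an equivariant twist potential, and flat space with its translations is the special case in which that potential vanishes. Black holes and Mixmaster universes have one too. Whenever it exists, the theory at $G=0$ is a BF theory for the isometries, and with matter it is parametrized field theory on the background, for any spatial topology, up to the charge constraints (\ref{charges}), the holonomy, and the classes $[B]$.

\end{document}
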